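\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmO}{\mathrm{O}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Riemann's minimal disks bounded by three lines]
{Riemann's minimal disks bounded by three lines: a short proof and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Daniel's theorem on minimal disks with helicoidal ends bounded by three lines in generic position. Each real solution of Riemann's system of three quadratic equations gives such a disk, expressed by hypergeometric functions; there are at most four disks; and one exists when the angles are less than $\pi$. The proof treats the boundary condition as a linear condition on the spinor. It also shows that every disk comes from Riemann's system, and that for angles less than $\pi$ there is always a disk without singular points.
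\end{abstract}

\subjclass{Primary: 53A10. Secondary: 33C05}
\keywords{Minimal surfaces, spinor representation, helicoidal ends, hypergeometric equation}

\maketitle

\section{Introduction}

This paper is about a problem of Riemann: to span three straight lines of $\R^3$ by a minimal disk. The lines are pairwise disjoint, their directions are linearly independent, and between two consecutive lines the disk goes to infinity like a piece of a helicoid. In \cite{riemann}, Riemann wrote down candidate solutions in terms of hypergeometric functions.

Daniel \cite{daniel} settled the questions of orientation and proved that these candidates work. Let $A$, $B$, $C$ be the signed distances between the lines, and $\pi\alpha$, $\pi\beta$, $\pi\gamma$ the angles of the ends. His main result \cite[Theorem 33]{daniel} is that, for an explicit sign $\varepsilon$, every real solution of
\begin{equation}\label{system}
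\left\{\begin{aligned}
p^2-\alpha^2(p+q+r)^2&=\varepsilon A\alpha/2\pi\\
q^2-\beta^2(p+q+r)^2&=\varepsilon B\beta/2\pi\\
r^2-\gamma^2(p+q+r)^2&=\varepsilon C\gamma/2\pi
\end{aligned}\right.
\end{equation}
gives such a disk, possibly with a singular point at a double zero of the Hopf differential. He deduced existence for angles less than $\pi$ \cite[Corollary 34]{daniel}. By a separate argument he showed that there are at most four disks \cite[Theorem 21]{daniel}. He left open whether every disk comes from \eqref{system}.

We prove these three results (theorem \ref{main}, corollaries \ref{four} and \ref{small}), and two more facts come out of the proof. Every disk does come from \eqref{system}. A singular point occurs exactly when $p+q+r=0$, and it can always be avoided for angles less than $\pi$. We do not revisit the application to trinoids made in the last section of \cite{daniel}.

The method is as follows. The boundary of a minimal surface runs in a given direction exactly when its spinor lies in a certain real plane of $\C^2$. We find one solution $s$ of the hypergeometric equation that lies in the three required planes along the three sides. Then $s'$ lies in them too, so the spinors with the right boundary directions are the combinations $cs'+fs$ with $c$ and $f$ real on the boundary. Liouville's theorem leaves three real constants $p$, $q$, $r$, and \eqref{system} says that the distances between the three boundary lines are $A$, $B$, $C$.

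This removes the two long parts of \cite{daniel}. One is the study of an equation with five singular points, with its case analysis of apparent singularities; here the bound of four is B\'ezout's theorem for two conics. The other is the verification of Riemann's formula at each end, with two connection matrices and three identities for Gamma functions; here we compute one trace, and a single local lemma serves for all the ends.

Several ingredients are not new. The form of the spinor and the system \eqref{system} are due to Riemann \cite{riemann}. Reading connection coefficients from the monodromy, and comparing functions with the same monodromy through determinants, go back to his paper \cite{pfunction}. The link between boundary lines and reality conditions on spinors underlies the work of Darboux, Garnier and Desideri on polygonal contours (see \cite{desideri}). The definitions are Daniel's; lemma \ref{end} is a spinor version of his Lemma 7, lemma \ref{trace} is his Lemma 23 with another proof, and corollary \ref{small} refines his intermediate value argument. Eremenko and Tarasov \cite{et}, following a hint of Klein, showed in general that Fuchsian equations with three non-apparent singularities are obtained from the hypergeometric equation by a differential operator. The proofs below do not rely on the results of these papers.

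\section{Preliminaries}

We set $\Sigma=\{\im z\geqslant0\}\setminus\{0,1\}$, with sides $I_1=(-\infty,0)$, $I_2=(0,1)$ and $I_3=(1,\infty)$. At the \emph{ends} $0$, $1$, $\infty$ we use the local coordinates $w=z$, $w=z-1$, $w=-1/z$, which range over a small half-disk $\Omega=\{\im w\geqslant0,\ 0<|w|<\rho\}$. Powers are defined by $\arg w\in[0,\pi]$ and $\arg(1-z)\in[-\pi,0]$. Holomorphic on $\Sigma$ or $\Omega$ means holomorphic in a neighbourhood. This is no restriction, since minimal surfaces extend by reflection across straight boundary lines.

\subsection{Spinor representation}\label{spinors}

We recall some standard facts (see \cite{kusner}). For $\xi\in\C^2$ let
$$\Phi(\xi)=\left(\xi_1^2-\xi_2^2,\ i(\xi_1^2+\xi_2^2),\ 2\xi_1\xi_2\right),
\quad\text{so that}\quad|\re\Phi(\xi)|=|\xi|^2.$$
A holomorphic map $\xi:\Sigma\to\C^2$, called a \emph{spinor}, defines up to translation a \emph{minimal map} $x=\re\int\Phi(\xi)\,\rmd z$. Its metric is $|\xi|^4|\rmd z|^2$, its Gauss map is $g=\xi_2/\xi_1$ and its Hopf differential is $Q=\det(\xi,\xi')\,\rmd z^2$. It determines $\xi$ up to sign, and its singular points are the zeros of $\xi$. Every conformal minimal immersion of $\Sigma$ is a minimal map. In the coordinate $w=-1/z$ the spinor is $\tilde\xi=\xi/w$.

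For every rotation $R$ of $\R^3$ there is $U\in\mathrm{SU}_2$ with $\Phi(U\xi)=R\Phi(\xi)$. Rotations change neither $Q$ nor the Schwarzian derivative $\mathrm{S}g$. For the rotation $R_\theta$ of angle $\theta$ about $e_1=(1,0,0)$ we may take
$$U_\theta=\cos\tfrac\theta2\begin{pmatrix}1&it\\it&1\end{pmatrix},\qquad t=\tan\tfrac\theta2.$$

For a unit vector $u$ we set
$$P(u)=\{\xi\in\C^2\mid\langle\re\Phi(\xi),u\rangle=|\xi|^2\}
=\{\xi\in\C^2\mid\re\Phi(\xi)=|\xi|^2u\}.$$
If $u=(\cos\psi,\sin\psi,0)$, then $\langle\re\Phi(\xi),u\rangle=\re(e^{i\psi}\xi_1^2-e^{-i\psi}\xi_2^2)$, hence
\begin{equation}\label{plane}
P(u)=e^{-i\psi/2}\R\times ie^{i\psi/2}\R.
\end{equation}
Since $P(Ru)=UP(u)$, every $P(u)$ is a real vector plane in $\C^2$.

Along a real interval $I$ the velocity of $x$ is $\re\Phi(\xi)$. So $\xi(I)\subset P(u)$ means that $x$ runs along a line in the direction $u$. If we only know that $x(I)$ lies in a line parallel to $u$, then $\langle\re\Phi(\xi),u\rangle=\pm|\xi|^2$. The sign is constant by analyticity, so $\xi(I)$ lies in $P(u)$ or in $P(-u)$.

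\subsection{Helicoidal ends}\label{ends}

Let $D$, $D'$ be nonparallel lines oriented by unit vectors $u$, $u'$, and let $n=u\times u'/|u\times u'|$. Their signed distance is $d(D,D')=\langle a'-a,n\rangle$, where $a\in D$ and $a'\in D'$. Let $\pi\alpha_0\in(0,\pi)$ be the angle between $u$ and $-u'$, and let $\alpha\in\alpha_0+2\Z$.

\begin{defn}[\cite{daniel}]\label{def}
Suppose that $A=d(D,D')\neq0$. A minimal map $x:\Omega\to\R^3$ has a helicoidal end bounded by $(D,D')$, of parameters $(A,\alpha)$, if it is complete at $0$ and the following hold.
\begin{enumerate}
\item[1.] We have $x(w)\in D$ for $w<0$ and $x(w)\in D'$ for $w>0$. Moreover $\langle x,u\rangle\to+\infty$ as $w\to0^-$, and $\langle x,u'\rangle\to-\infty$ as $w\to0^+$.
\item[2.] As $w\to0$, the Gauss map has a limit and $\langle x,n\rangle$ stays bounded.
\item[3.] As $w\to0$, $Q\sim i\frac{A\alpha}{2\pi}w^{-2}\rmd w^2$ and $\mathrm{S}g\sim\frac{1-\alpha^2}{2}w^{-2}\rmd w^2$.
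\end{enumerate}
\end{defn}

A rotation brings the end to \emph{standard position}:
$$u=(\cos\pi\alpha,\sin\pi\alpha,0),\qquad u'=-e_1,\qquad n=(0,0,1).$$
In this position, write a holomorphic map $\xi:\Omega\to\C^2$ as
\begin{equation}\label{local}
\xi=\left(iw^{\frac{-1-\alpha}2}m_1,\ w^{\frac{-1+\alpha}2}m_2\right).
\end{equation}
By \eqref{plane}, the conditions $\xi\in P(u)$ for $w<0$ and $\xi\in P(u')$ for $w>0$ say exactly that $m_1$ and $m_2$ are real for real $w$. In that case $m_1$ and $m_2$ extend by reflection to holomorphic functions on the punctured disk.

\begin{lemma}\label{end}
Let $x$ have spinor \eqref{local}, with $m_1$, $m_2$ real for real $w$. Let $D$, $D'$ be the lines directed by $u$, $u'$ that contain $x(w)$ for $w<0$ and $w>0$, and let $A=d(D,D')$.
\begin{enumerate}
\item[(a)] We have $A=2\pi c_0$, where $m_1m_2=\sum_{k\in\Z}c_kw^k$.
\item[(b)] If $A\neq0$, then $x$ has a helicoidal end of parameters $(A,\alpha)$ if and only if $m_1$ and $m_2$ are holomorphic at $0$.
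\end{enumerate}
\end{lemma}

\begin{proof}
Since $2\xi_1\xi_2=2im_1m_2/w$ and the $c_k$ are real, we have
$$x_3=\text{const}-2c_0\arg w-2\im\sum_{k\neq0}\frac{c_k}kw^k.$$
This gives (a). The last term is odd under $w\mapsto\bar w$, so $x_3$ is bounded near $0$ if and only if $m_1m_2$ is holomorphic at $0$. We also have $g=-iw^\alpha m_2/m_1$. Recall that if $g$ is the product of $w^\lambda$, with $\lambda\notin\Z$, and a function holomorphic and nonzero at $0$, then $\mathrm{S}g\sim\frac{1-\lambda^2}2w^{-2}\rmd w^2$.

Suppose that $m_1$ and $m_2$ are holomorphic at $0$. They do not vanish there, because $c_0\neq0$. The bound $|\xi|^2\geqslant2|m_1m_2/w|$ gives completeness and condition 1. Condition 2 holds since $x_3$ is bounded and $g$ tends to $0$ or $\infty$. Condition 3 holds since $\lambda=\alpha$ and $\det(\xi,\xi')=\xi_1\xi_2\,g'/g\sim ic_0\alpha w^{-2}$.

Conversely, suppose that the end is helicoidal of parameters $(A,\alpha)$. Then $m_1m_2$ is holomorphic and nonzero at $0$. Since $g$ or $1/g$ is bounded near $0$, the quotient $m_2/m_1$ is meromorphic at $0$. So $m_1$ and $m_2$ are meromorphic at $0$, of opposite orders $-k$ and $k$, and $\lambda=\alpha+2k$. Condition 3 gives $(\alpha+2k)^2=\alpha^2$. As $\alpha\notin\Z$, we get $k=0$.
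\end{proof}

\section{Minimal disks bounded by three lines}

\subsection{Geometric configuration}\label{configuration}

Let $D_1$, $D_2$, $D_3$ be lines oriented by linearly independent unit vectors $u_1$, $u_2$, $u_3$, such that
$$A=d(D_1,D_2),\qquad B=d(D_3,D_1),\qquad C=d(D_2,D_3)$$
are nonzero. Let $\pi\alpha_0,\pi\beta_0,\pi\gamma_0\in(0,\pi)$ be the angles of $(u_1,-u_2)$, $(u_3,-u_1)$, $(u_2,-u_3)$. We fix $\alpha\in\alpha_0+2\Z$, $\beta\in\beta_0+2\Z$ and $\gamma\in\gamma_0+2\Z$.

We call a minimal map $x:\Sigma\to\R^3$ a \emph{spanning disk} if $x(I_j)\subset D_j$ for $j=1,2,3$ and if it has helicoidal ends at $0$, $1$, $\infty$, bounded by $(D_1,D_2)$, $(D_2,D_3)$, $(D_3,D_1)$, of parameters $(A,\alpha)$, $(C,\gamma)$, $(B,\beta)$. Condition 1 then gives $x(I_j)=D_j$.

The directions $u_j$ and the numbers $A$, $B$, $C$ determine the three lines up to a unique translation. Indeed, the three common normals $n$ form a basis, so the functions $\langle\cdot,n\rangle$ are coordinates on $\R^3$. Each line is given by fixing two of these coordinates, and the two values assigned to a coordinate differ by $A$, $B$ or $C$.

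The spherical triangle with vertices $u_j$ has sides $\pi(1-\alpha_0)$, $\pi(1-\beta_0)$, $\pi(1-\gamma_0)$. Its perimeter is less than $2\pi$ and its sides satisfy the strict triangle inequalities. Hence
\begin{equation}\label{triangle}
1<\alpha_0+\beta_0+\gamma_0<3,\qquad|\alpha_0-\beta_0+\gamma_0|<1,
\end{equation}
and likewise after permuting $\alpha_0$, $\beta_0$, $\gamma_0$. In particular none of the numbers $\pm\alpha\pm\beta\pm\gamma$ equals $1$.

We put $(D_1,D_2)$ in standard position. There is $\theta\in(-\pi,\pi)$, $\theta\neq0$, such that
$$u_3=(\cos\pi\gamma,\ -\sin\pi\gamma\cos\theta,\ \sin\pi\gamma\sin\theta).$$
Then $R_\theta u_3=(\cos\pi\gamma,-\sin\pi\gamma,0)$, and $\langle u_1,u_3\rangle=-\cos\pi\beta$ reads
\begin{equation}\label{cosines}
\cos\pi\beta=\sin\pi\alpha\sin\pi\gamma\cos\theta-\cos\pi\alpha\cos\pi\gamma.
\end{equation}
The number $t=\tan\frac\theta2$ has the sign $\varepsilon_0$ of $\det(u_1,u_2,u_3)=\sin\pi\alpha\sin\pi\gamma\sin\theta$. The \emph{dual configuration} is obtained by changing $\theta$ into $-\theta$ and keeping $A$, $B$, $C$.

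\subsection{A solution of the hypergeometric equation}

We consider the equation
\begin{equation}\label{ode}
s''+Vs=0,\qquad
V=\frac{(1-\alpha^2)(1-z)+(1-\beta^2)z(z-1)+(1-\gamma^2)z}{4z^2(z-1)^2}.
\end{equation}
At $\infty$ we set $\tilde s=ws$. This preserves Wronskians and gives the equation $\tilde s''+w^{-4}V\tilde s=0$ in the variable $w$. The exponents at the ends $0$, $1$, $\infty$ are then $\frac{1\mp\alpha}2$, $\frac{1\mp\gamma}2$, $\frac{1\mp\beta}2$, and their differences are not integers. Let
$$\sigma_\mp=z^{\frac{1\mp\alpha}2}(1+\cdots),\qquad
\tau_\mp=(1-z)^{\frac{1\mp\gamma}2}(1+\cdots)$$
be the Frobenius solutions at $0$ and $1$, continued to $\Sigma$. Their power series have real coefficients, so there is a real invertible matrix $\nu$ with
$$\sigma_-=\nu_{11}\tau_-+\nu_{12}\tau_+,\qquad
\sigma_+=\nu_{21}\tau_-+\nu_{22}\tau_+.$$

\begin{lemma}\label{trace}
We have $\nu_{12}\nu_{21}=-t^2\nu_{11}\nu_{22}\neq0$.
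\end{lemma}

\begin{proof}
Let $J=\mathrm{diag}(1,-1)$. Positive loops around $0$ and $1$ multiply the column $(\sigma_-,\sigma_+)$ by
$$-(\cos\pi\alpha)\,\mathrm{Id}+i(\sin\pi\alpha)\,J\quad\text{and}\quad
-(\cos\pi\gamma)\,\mathrm{Id}+i(\sin\pi\gamma)\,\nu J\nu^{-1}.$$
Their product is the monodromy of a large circle, whose eigenvalues are $-e^{\pm i\pi\beta}$. Taking the trace,
$$-2\cos\pi\beta=2\cos\pi\alpha\cos\pi\gamma-\sin\pi\alpha\sin\pi\gamma\,\tr(J\nu J\nu^{-1}).$$
Comparing with \eqref{cosines}, we obtain
$$\frac{\nu_{11}\nu_{22}+\nu_{12}\nu_{21}}{\nu_{11}\nu_{22}-\nu_{12}\nu_{21}}
=\frac12\tr(J\nu J\nu^{-1})=\cos\theta=\frac{1-t^2}{1+t^2}.$$
This is the stated identity. Its two sides are nonzero because $t\neq0$ and $\det\nu\neq0$.
\end{proof}

We define
\begin{equation}\label{defs}
\kappa=\frac{t\nu_{11}}{\nu_{21}},\qquad
\varepsilon=\sgn(\alpha\kappa)=\sgn\frac{\varepsilon_0\nu_{11}}{\alpha\nu_{21}},\qquad
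s=\frac{(i\sigma_-,\ \kappa\sigma_+)}{\sqrt{|\alpha\kappa|}}.
\end{equation}
The Wronskian $\sigma_-\sigma_+'-\sigma_-'\sigma_+$ equals $\alpha$, so $\det(s,s')=i\varepsilon$.

\begin{prop}\label{frame}
At each point of $I_j$, the vectors $s$ and $s'$ form a basis of the real plane $P(u_j)$. At the end $0$ we have
\begin{equation}\label{locals}
s=\left(iw^{\frac{1-\alpha}2}h_1,\ w^{\frac{1+\alpha}2}h_2\right),\qquad
\alpha h_1(0)h_2(0)=\varepsilon,
\end{equation}
with $h_1$, $h_2$ holomorphic at $0$. After rotating the end to standard position, the same holds at $1$ with $\gamma$ in place of $\alpha$, and at $\infty$ for $\tilde s$ with $\beta$ in place of $\alpha$.
\end{prop}

\begin{proof}
Near $0$, $s$ has the form \eqref{local} with real $m_1$, $m_2$, so $s\in P(u_1)$ on the left of $0$ and $s\in P(u_2)$ on the right. Next, $\kappa\nu_{21}=t\nu_{11}$, and $\kappa\nu_{22}=-\nu_{12}/t$ by lemma \ref{trace}. So $U_\theta s$ is a real multiple of
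$$\left(i(\sigma_-+t\kappa\sigma_+),\ \kappa\sigma_+-t\sigma_-\right)
=(1+t^2)\left(i\nu_{11}\tau_-,\ -t^{-1}\nu_{12}\tau_+\right).$$
On the right of $1$ this vector lies in $e^{i\pi\gamma/2}\R\times ie^{-i\pi\gamma/2}\R=P(R_\theta u_3)$, so $s\in P(u_3)$ there. As $V$ is real on $I_j$, we get $s\in P(u_j)$ on all of $I_j$. Then $s'\in P(u_j)$ as well, and $s$, $s'$ are independent.

Now rotate any end to standard position and call its angle $\pi\alpha$. By the first part and \eqref{local}, the two components of $s$ (of $\tilde s$ at $\infty$) are $w^{(1-\alpha)/2}$ and $w^{(1+\alpha)/2}$ times single-valued functions. Each component is also a combination of the two Frobenius solutions. Since $\alpha\notin\Z$, it is a multiple of the one with the same exponent. This gives the form \eqref{locals}, and the value of $h_1(0)h_2(0)$ follows from $\det(s,s')=i\varepsilon$.
\end{proof}

\subsection{Construction of all the disks}

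For $(p,q,r)\in\R^3$ we set $y=p+q+r$ and
\begin{equation}\label{spinor}
\xi=2y\,s'+\left(\frac{p-y}z+\frac{r-y}{z-1}\right)s.
\end{equation}
The three ends play the same role in this formula. Indeed $\rmd s/\rmd z=w\tilde s'-\tilde s$ at $\infty$, so for any functions $c$ and $f$,
\begin{equation}\label{change}
\xi=cs'+fs\quad\Longleftrightarrow\quad
\tilde\xi=c\tilde s'+\tilde f\tilde s,\quad\text{where }\tilde f=\frac f{w^2}-\frac cw,
\end{equation}
and in the case of \eqref{spinor} we find $\tilde f=(q-y)/w+\rmO(1)$.

\begin{thm}\label{main}
Let $\varepsilon$ be given by \eqref{defs}. For each real solution $(p,q,r)$ of \eqref{system}, the spinor \eqref{spinor} defines a spanning disk. Every spanning disk is obtained in this way, and two solutions give the same disk if and only if they are equal or opposite.

The disk is immersed if $p+q+r\neq0$. Otherwise it has exactly one singular point, $z=-p/q$, which is a double zero of the Hopf differential.
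\end{thm}

\begin{proof}
Take any $(p,q,r)\in\R^3$, and let $x$ be a minimal map with spinor \eqref{spinor}. By proposition \ref{frame} we have $\xi(I_j)\subset P(u_j)$, so $x(I_j)$ lies in a line $D_j'$ directed by $u_j$. Inserting \eqref{locals} in \eqref{spinor}, we see that at $0$ the functions $m_1$, $m_2$ of \eqref{local} are holomorphic, with
$$m_1(0)=(p-\alpha y)h_1(0),\qquad m_2(0)=(p+\alpha y)h_2(0).$$
By lemma \ref{end}(a),
$$d(D_1',D_2')=\frac{2\pi\varepsilon}\alpha\,(p^2-\alpha^2y^2).$$
The same computation applies at $1$ with $(r,\gamma)$ and at $\infty$ with $(q,\beta)$. Thus \eqref{system} says exactly that the signed distances of the lines $D_j'$ are $A$, $B$, $C$. When it holds, a unique translation of $x$ makes $D_j'=D_j$ for all $j$, and then $x$ is a spanning disk by lemma \ref{end}(b).

Conversely, let $\xi$ be the spinor of a spanning disk. By section \ref{spinors} and condition 1, we have $\xi(I_j)\subset P(u_j)$. Write $\xi=cs'+fs$, with
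$$c=\frac{\det(s,\xi)}{i\varepsilon},\qquad f=\frac{\det(\xi,s')}{i\varepsilon}.$$
By proposition \ref{frame}, $c$ and $f$ are real on each $I_j$, so they extend holomorphically to $\C\setminus\{0,1\}$. At an end in standard position we compute these determinants from \eqref{local} and \eqref{locals}, knowing from lemma \ref{end}(b) that $m_1$ and $m_2$ are holomorphic at $w=0$. The powers $w^{\pm\alpha/2}$ cancel, and we get $c=\rmO(1)$ and $f=\rmO(1/w)$, with $\tilde f$ in place of $f$ at $\infty$. By Liouville's theorem $c$ is a real constant $2y$. The function $f$ has at most simple poles at $0$ and $1$, with real residues, and it vanishes at $\infty$ by \eqref{change}. Calling the residues $p-y$ and $r-y$, and setting $q=y-p-r$, we obtain \eqref{spinor}. By the first paragraph $(p,q,r)$ solves \eqref{system}.

A disk determines $\pm\xi$, and $\xi$ determines $(p,q,r)$ because $s$ and $s'$ are everywhere independent. For the same reason $\xi$ has no zero if $y\neq0$. If $y=0$, then $p$, $q$, $r$ are nonzero by \eqref{system}, and $\xi=fs$ with $f=-\frac{qz+p}{z(z-1)}$. The only zero of $\xi$ is then $-p/q\in\R\setminus\{0,1\}$, and $Q=i\varepsilon f^2\rmd z^2$.
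\end{proof}

\begin{rem}\normalfont
The Weierstrass data $g=\xi_2/\xi_1$, $\omega=\xi_1^2\,\rmd z$ are explicit. In terms of the hypergeometric function $F$ we have
$$\sigma_\mp=z^{\frac{1\mp\alpha}2}(1-z)^{\frac{1-\gamma}2}
F\left(\tfrac{1\mp\alpha-\beta-\gamma}2,\tfrac{1\mp\alpha+\beta-\gamma}2;1\mp\alpha;z\right).$$
By Gauss's connection formula \cite[\S14.53]{ww}, if $c-a-b\notin\Z$, the component of $F(a,b;c;z)$ of exponent $0$ at $z=1$ takes there the value $\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}$. Hence
$$\frac{\nu_{11}}{\nu_{21}}=
\frac{\Gamma(1-\alpha)\,\Gamma\left(\frac{1+\alpha-\beta+\gamma}2\right)\Gamma\left(\frac{1+\alpha+\beta+\gamma}2\right)}
{\Gamma(1+\alpha)\,\Gamma\left(\frac{1-\alpha-\beta+\gamma}2\right)\Gamma\left(\frac{1-\alpha+\beta+\gamma}2\right)}.$$
So $\varepsilon$ is the sign used in \cite{daniel}, and $\varepsilon=\varepsilon_0$ when $\alpha,\beta,\gamma\in(0,1)$. The pair $(k_1,k_2)$ of \cite{daniel} is $\pm z(1-z)\xi$, so the surfaces are the same as there.
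\end{rem}

\subsection{Number of disks and existence}

We write \eqref{system} as $F_j(p,q,r)=\varepsilon a_j$ for $j=1,2,3$. The $F_j$ are quadratic forms and the $a_j$ are nonzero real numbers.

\begin{cor}\label{four}
For given $\alpha$, $\beta$, $\gamma$, the triple $(D_1,D_2,D_3)$ and its dual configuration have together at most four spanning disks.
\end{cor}

\begin{proof}
Passing to the dual changes the sign of $t$, hence of $\varepsilon$, and nothing else in \eqref{system}. By theorem \ref{main}, each disk gives a point $[p:q:r]$ of the set
$$Z=\{F_1/a_1=F_2/a_2=F_3/a_3\}\subset\C\mathrm{P}^2.$$
Distinct disks give distinct points, since multiplying $(p,q,r)$ by a real number $\lambda$ multiplies the $F_j$ by $\lambda^2$.

If $Z$ contained a curve, this curve would meet the conic $F_1=0$ at a point where all the $F_j$ vanish. There $p=\pm\alpha y$, $q=\pm\beta y$ and $r=\pm\gamma y$, so $y\neq0$, and adding gives $\pm\alpha\pm\beta\pm\gamma=1$. This contradicts \eqref{triangle}. So $Z$ is the intersection of two conics without a common component, and it has at most four points.
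\end{proof}

\begin{cor}\label{small}
If $\alpha,\beta,\gamma\in(0,1)$, there is an immersed spanning disk.
\end{cor}

\begin{proof}
We need a real solution of \eqref{system} with $p+q+r\neq0$. Let $[y_0,\infty)$ be the set of $y\geqslant0$ for which the three numbers
$$p(y)=\sqrt{\varepsilon a_1+\alpha^2y^2},\quad
q(y)=\sqrt{\varepsilon a_2+\beta^2y^2},\quad
r(y)=\sqrt{\varepsilon a_3+\gamma^2y^2}$$
are real. By symmetry we may assume that the smallest of them at $y_0$ is $q(y_0)$. Let $G_\pm(y)=p(y)\pm q(y)+r(y)-y$. By \eqref{triangle}, $G_\pm(y)\to\pm\infty$ as $y\to+\infty$.

If $G_-(y_0)>0$, then $G_-$ vanishes at some $y>y_0$. This covers the case $y_0=0$, where $G_-(0)\geqslant r(0)>0$. In the remaining case $y_0>0$, so $q(y_0)=0$ and $G_+(y_0)=G_-(y_0)\leqslant0$; then $G_+$ vanishes at some $y\geqslant y_0$. Either way, one of the triples $(p(y),\pm q(y),r(y))$ has sum $y>0$ and solves \eqref{system}.
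\end{proof}

\end{document}
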